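\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\dq}{/\!\!/}
\newcommand{\dual}{\quad\longleftrightarrow\quad}
\newcommand{\CSg}{CS_{\rm grav}}

\title{Level-Rank Duality and Counterterms in Chern-Simons Theories with General Compact Gauge Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend level-rank duality to Chern-Simons theories with an arbitrary compact gauge group, connected or not, and arbitrary discrete $\theta$-parameters. Any invariant collection of orthogonal, unitary and symplectic factors of the Lie algebra can be dualized, provided that the triality of $\so(8)$ is not gauged. We construct the dual gauge group and show that the two actions differ by the $\eta$-invariant of a bifundamental fermion. This determines the counterterms for background fields, and contains the known $\Z_2\times\Z_2$ counterterm of $SO(N)_K$ as a special case. We show that the condition on triality cannot be removed. As an application, we match both massive phases of the boson-fermion dualities for general global forms of the gauge and flavor groups.
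\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns three-dimensional Chern-Simons theories whose Lie algebra contains factors $\so(N)$, $\su(N)$ or $\fsp(N)$. The Lie algebra and its level are far from determining such a theory. The gauge group can have any finite group of components. These can act by outer automorphisms, permute the factors, or form a non-split extension with the center. Each group also has its own discrete $\theta$-parameters. We will construct a level-rank dual for all of these theories, with one exception related to triality.

The basic level-rank dualities are \cite{NRS,MNRS,HS,ABHS}
\begin{equation}\label{basic}
SO(N)_K\leftrightarrow SO(K)_{-N}~,\qquad SU(N)_K\leftrightarrow U(K)_{-N,-N}~,\qquad Sp(N)_K\leftrightarrow Sp(K)_{-N}~.
\end{equation}
To reach other gauge groups one couples both sides to background fields and gauges them. This requires the exact counterterms, since a different counterterm gives a different gauged theory. For a $U(1)$ background in the unitary case they were found in \cite{HS}. In the orthogonal case C\'ordova, Hsin and Seiberg \cite{CHS} included $\Z_2$ backgrounds for charge conjugation $\mathcal C$ and the magnetic symmetry $\mathcal M$. Up to a gravitational term, they obtained
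\begin{equation}\label{CHSdual}
SO(N)_K[B^{\mathcal C},B^{\mathcal M}]+F[B^{\mathcal C},B^{\mathcal M}]\dual SO(K)_{-N}[B^{\mathcal M},B^{\mathcal C}]~,
\end{equation}
\begin{equation}\label{Fdef}
F[v,w]=(K-1)f[v]+(N-1)f[w]+f[v+w]~,
\end{equation}
where $f$ generates the $\Z_8$ of spin actions for a $\Z_2$ gauge field. This gives duals for $Spin(N)$, $O(N)$ and $Pin^\pm(N)$. Related work treats twisted flavor bundles and their anomalies \cite{BHS,BCH}, non-spin versions \cite{HsinShao}, and other conformal embeddings \cite{CG,CGH}. These results concern particular groups. We know of no earlier formula for the dual group and action of a general compact group.

Our main result is such a formula. Let $G$ be a compact Lie group and $S$ any spin Chern-Simons action for it. Choose a $G$-invariant sum $\fa$ of classical factors of the Lie algebra, and let $L$ be the simply connected group with Lie algebra $\fa$. For a factor of level $K$, take $K$ copies of the defining representation, and let $E$ be the sum of these real representations. Let $\cG$ be the group of pairs, consisting of an element of $G$ and an orthogonal transformation of $E$, that act in the same way on $\fa$. We will derive
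\begin{equation}\label{main}
\boxed{\ (G,\,S)\dual \big(G^\vee,\ S^\vee=S-\xi(E)\big)~,\qquad G^\vee=\cG_p/\bar L\ }
\end{equation}
Here $\bar L$ is the image of $L$ in $\cG$, and $\xi=\frac{\pi}{2}\eta$ is the action induced by a massive Majorana fermion. The finite-index subgroup $\cG_p\subset\cG$ is determined by the charges of monopole operators, and equals $\cG$ when $\fa$ has no orthogonal factor. Any part of the gauge field outside $\fa$ may be kept as a background. The only assumption is that $G$ does not act on an $\so(8)$ factor of $\fa$ by an outer automorphism of order three.

The duality \eqref{main} has the following consequences.
\begin{itemize}
\item For $N,K\geq3$ and $N,K\neq 8$, the set of all spin Chern-Simons theories with Lie algebra $\so(N)$ at level $K$ coincides with the set for $\so(K)$ at level $-N$. This fails when exactly one of $N,K$ equals $8$.
\item The counterterm \eqref{Fdef} is the $\eta$-invariant of the bifundamental. In this form \eqref{CHSdual} extends to backgrounds with 't~Hooft flux. See \eqref{twoform}.
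\item For the unitary duality with a charge conjugation background $B$, we find
\begin{equation}\label{unitary}
SU(N)_K[B]+NK\,f[B]+2NK\,\CSg\dual U(K)_{-N,-N}[B]~.
\end{equation}
There is a similar formula for groups that permute several factors.
\item A theory with a semisimple classical Lie algebra, no gauged triality, and levels of mixed signs is dual to one with only positive levels. To see this, take $\fa$ to be the sum of the factors with negative level.
\end{itemize}

The derivation uses an interface that carries chiral bifundamental fermions. For the groups in \eqref{basic} this interface is known \cite{IKS,DHSV,DGP,CGH}. So is the criterion that a topological interface is invertible when no line can end on it \cite{DNO,CGH}, and the idea of deriving a duality by moving a defect across spacetime \cite{FFRS}. Our contribution is to construct $G^\vee$ and $S^\vee$, to define the interface for all of their bundles, and to show that moving it produces no further counterterm. We work with the usual rules for the Chern-Simons path integral, namely locality, reflection positivity and canonical quantization \cite{Witten,EMSS,MS}. The representation theory that we need is published and is stated in section \ref{chiral}.

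In section \ref{setup} we define the theories and construct $(G^\vee,S^\vee)$. In section \ref{LR} we derive \eqref{main}, work out special cases and check them. In section \ref{matter} we add matter fields. Appendix \ref{apptensor} computes the $\eta$-invariant of a tensor product, and appendix \ref{apptriality} treats triality.

\section{Chern-Simons Theories with Classical Lie Algebras}\label{setup}

\subsection{Groups, Bundles, and Actions}

\subsubsection{Gauge Groups}

Let $G$ be a compact Lie group with Lie algebra $\fa\oplus\mathfrak q$. We take $\fa$ to be a direct sum of algebras from table \ref{tabpairs}, permuted by $G$, each with a nonzero level $\pm K$.\footnote{An algebra that appears twice in the table may be read in either way, consistently along each $G$-orbit. Level $K$ for $\so(4)$ means level $K$ for both $\su(2)$ factors, and level $K$ for $\so(3)$ means level $2K$ for $\su(2)=\fsp(1)$.} The algebra $\mathfrak q$ is arbitrary. Let $L$ be the simply connected group with Lie algebra $\fa$, and let $\iota:L\to G$ be the natural map. We write
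\begin{equation}
Z=\ker\iota~,\qquad H=\iota(L)~,\qquad Q=G/H~.
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
$\fa$ & $L$ & $R$ & $E$ & $\dim_{\mathbb R}E$\\ \hline
$\so(N)$, $N\geq3$ & $Spin(N)$ & $O(K)$ & $\mathbb R^N\otimes_{\mathbb R}\mathbb R^K$ & $NK$\\
$\su(N)$, $N\geq3$ & $SU(N)$ & $U(K)$ & $\mathbb C^N\otimes_{\mathbb C}\mathbb C^K$ & $2NK$\\
$\fsp(N)$, $N\geq1$ & $Sp(N)$ & $Sp(K)$ & $\mathbb H^N\otimes_{\mathbb H}\mathbb H^K$ & $4NK$\\ \hline
\end{tabular}
\caption{The data attached to a summand of $\fa$ with level $\pm K$.}\label{tabpairs}
\end{table}

Let $E_+$ and $E_-$ be the sums of the representations in table \ref{tabpairs} over the summands of positive and negative level. We set $E=E_+-E_-$ and $O(E)=O(E_+)\times O(E_-)$, and denote the representation by $\rho:L\to O(E)$. By Schur's lemma the centralizer of $\rho(L)$ is the product $R$ of the groups in the third column. Define
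\begin{equation}\label{cGdef}
\cG=\big\{(g,o)\in G\times O(E)\ \big|\ o\,\rho(x)\,o^{-1}=\rho({\rm Ad}_g\,x)\ \text{ for all }x\in\fa\big\}~.
\end{equation}

The group $G$ only permutes summands of equal level. Apart from $\so(8)$, every automorphism of a summand preserves the isomorphism class of its defining real representation. For $\so(8)$ we assume that the stabilizer of the summand induces no outer automorphism of order three. It then fixes one of the three eight-dimensional representations, and we use that one. Therefore $\cG\to G$ is onto, with kernel $R$.

The map $(\iota,\rho):L\to\cG$ has a normal image $\bar L=L/A$, where
\begin{equation}
A=Z\cap\ker\rho\ \subset\ \Z_2^{\,s}
\end{equation}
and $s$ is the number of orthogonal summands.

\subsubsection{Bundles}

We will separate the $L$ gauge field from the rest of a $G$ connection. The rest is a gauge field $\hat q$ for the 2-group $G\dq L$. It consists of a $Q$ connection $q$ and a $Z$-valued two-form gauge field, the 't~Hooft flux \cite{KS,BCH}. Concretely, its transition functions $g_{ij}\in G$ are defined modulo $L$-valued functions. They obey $g_{ij}g_{jk}=\iota(l_{ijk})g_{ik}$, with chosen $l_{ijk}\in L$ that are consistent on quadruple overlaps. Likewise, a gauge field for $\cG\dq L$ is a $\cG/\bar L$ connection together with an $A$-valued two-form gauge field.

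Since $\pi_0(L)=\pi_1(L)=\pi_2(L)=0$, obstruction theory gives the following \emph{lifting property}. In dimension at most four, every $G\dq L$ field comes from a $G$ bundle. In dimension three that bundle is unique up to isomorphism. Both statements hold relative to a lift given on a submanifold, and both hold for $\cG$ as well.

For fixed $\hat q$, the $G$ connections above it are twisted $L$ gauge fields. Because $\cG/R=G$, the $\cG\dq L$ fields above it are twisted $R$ gauge fields. A $\cG$ connection above $\hat q$ is one field of each kind.

\subsubsection{Actions}

By an action we mean a local phase $e^{iS}$ for $G$ connections on spin three-manifolds $X$, that is, an invertible field theory \cite{FH}. Its variation is given by an invariant quadratic form on the Lie algebra, together with a gravitational term. This definition includes all Chern-Simons couplings and all discrete $\theta$-parameters, whether or not they depend on the spin structure.

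A Majorana fermion of positive mass in a real bundle $U$ induces the action $\xi(U)=\frac\pi2\eta(U)$, and one of negative mass induces nothing. The action $\xi$ is additive in $U$. We use the conventions of \cite{CHS}. For a real line bundle $\ell_B$ with $w_1=B$, and for an $O(N)$ bundle $V$, they are
\begin{equation}\label{conv}
\xi(\ell_B)=f[B]+\CSg~,\qquad \xi(V)=CS(V)+f[w_1(V)]+N\,\CSg~,
\end{equation}
where $CS$ is the term of level one. The theory $O(N)^0_{K,M}$ has action $K\,CS+Mf[w_1]$, and $Mf$ shifts the spins of the lines with $\Z_2$ flux by $-M/16$.

Let $V,W$ be bundles of ranks $N,K$, with $v=w_1(V)$ and $w=w_1(W)$. In appendix \ref{apptensor} we show that
\begin{equation}\label{tensor}
\xi(V\otimes W)=K\,CS(V)+N\,CS(W)+\pi\!\int_X\!\big(w_2(V)\cup w+v\cup w_2(W)\big)+F[v,w]+NK\,\CSg~.
\end{equation}

\subsection{The Dual Group and its Action}\label{dualgroup}

Consider the following action for $\cG$:
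\begin{equation}
T=S-\xi(E)~.
\end{equation}
The two terms have the same level on $\fa$. There is no mixed level between $\fa$ and the rest of the Lie algebra, because $\fa$ is semisimple. Hence $T$ does not depend on the $\fa$ component of the connection. By the lifting property, $T$ is a local action for $\cG\dq L$.

If $A$ is trivial, then $\cG\dq L$ is the compact group $G^\vee=\cG/\bar L$, and we set $S^\vee=T$. Otherwise we must first sum over the two-form field $\beta$, treating the $\cG/\bar L$ connection as a background.

Begin with that background turned off. The reduced spin bordism groups of $K(A,2)$ are $A$ in degree two and zero in degree three.\footnote{In degree three, $H_3(K(A,2),\Z)=0$, and $H_2(K(A,2),\Z_2)$ is killed by the differential dual to $Sq^2$.} So $T$ does not depend on $\beta$, and we have an ordinary two-form gauge theory. Its local operators are the monopoles, labelled by $a\in A=\pi_1(\bar L)$. It is a direct sum of $|A|$ invertible theories, one for each character of the algebra of monopoles (compare \cite{PRSV}). These characters form a torsor $P$ for the dual group $\hat A$, and $\cG$ permutes them.

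To find how $r\in R$ acts, evaluate $T$ on $S^2\times S^1$ with flux $a$ and holonomy $r$. Only $\xi(E)$ depends on $r$. By \eqref{tensor}, the monopole is multiplied by
\begin{equation}
\prod_{i=1}^s(\det r_i)^{a_i}~.
\end{equation}
Every character of $A$ has this form, so $R$ acts transitively on $P$. Choose $p\in P$, let $\cG_p$ be its stabilizer, and define
\begin{equation}
G^\vee=\cG_p/\bar L~.
\end{equation}
When $A=\Z_2$, the group $\cG_p$ is the subgroup under which the monopole is neutral.

Now turn on the background. The sum over $\beta$ equals a sum of phases, one for each flat section of the associated $P$ bundle. By transitivity, these sections are the reductions of the structure group to $G^\vee$. The phase is the partition function of the invertible summand $p$, and we call it $e^{iS^\vee}$. Thus the $\cG\dq L$ gauge theory with action $T$ is the $G^\vee$ gauge theory with action $S^\vee$.

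It remains to identify $S^\vee$. A $\cG_p$ bundle provides an origin $\beta=0$. By the bordism groups above, $T(\beta)-T(0)=\int_X u\cup\beta$, where $u\in H^1(X,\hat A)$ is the class of the $P$ bundle. (Coefficients are twisted by the background.) This class vanishes, since $p$ defines a flat section. The normalized sum over $\beta$ is therefore
\begin{equation}
e^{iT(0)}\,\frac{|H^0(X,A)|\,|H^2(X,A)|}{|H^1(X,A)|}=e^{iT(0)}\,|H^0(X,\hat A)|~,
\end{equation}
where we used $\chi(X)=0$ and Poincar\'e duality. The same quantity is a sum of $|H^0(X,\hat A)|$ phases, so every one of them equals $e^{iT(0)}$. We conclude that
\begin{equation}\label{Svee}
S^\vee=S-\xi(E)\qquad\text{on all }\cG_p\text{ bundles}~.
\end{equation}
Any action for $G^\vee$ that satisfies \eqref{Svee} defines the same gauge theory.\footnote{Let $S'$ be such an action. On $G^\vee$ backgrounds the sum over $\beta$ is then $e^{iS'}$ times a two-form gauge theory with zero action. The trivial character of the latter is an invariant summand with trivial phase. So $S'$ is the action of a summand $p'$ fixed by $\cG_p$. By transitivity the stabilizer of $p'$ is exactly $\cG_p$, and we could have started from $p'$.}

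The group $G^\vee$ is again an extension of $Q$. Its kernel is $H^\vee=(R\cap\cG_p)/\rho(Z)$, which is listed in table \ref{tabdual}. Notice that $H^\vee$ can be disconnected.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
$H$ & $H^\vee$\\ \hline
$Spin(N)$ & $O(K)$\\
$SO(N)$ & $SO(K)$\\
$Ss(N)$ & $O(K)/\Z_2$\\
$SO(N)/\Z_2$ & $SO(K)/\Z_2$\\
$SU(N)/\Z_n$ & $U(K)/\Z_n$\\
$Sp(N)/\Z_n$, $n=1,2$ & $Sp(K)/\Z_n$\\ \hline
\end{tabular}
\caption{The kernels of $G\to Q$ and $G^\vee\to Q$ for a single summand. $Ss(N)$ is the semispin group.}\label{tabdual}
\end{table}

\subsection{Chiral Algebras}\label{chiral}

Take one row of table \ref{tabpairs}. Let $\fr$ be the Lie algebra of $R$, and let $\mathcal F$ be the Neveu-Schwarz Fock space of chiral Majorana fermions $\zeta$ in $E$. The fermion bilinears give currents for $\fa$ at level $K$ and for $\fr$ at level $N$. We use the following known results \cite{Frenkel,Hasegawa,NT}; see also \cite{KMPX,JL}.
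\begin{itemize}
\item[(a)] The stress tensor of $\mathcal F$ is the sum of the Sugawara stress tensors of $\fa$ and $\fr$.
\item[(b)] In the unitary and symplectic cases, the commutant of the $\fr$ currents is the vacuum module of $\fa$. In the orthogonal case it contains exactly one more module, generated by $\varepsilon^{a_1\cdots a_K}\zeta^{\alpha_1}_{a_1}\cdots\zeta^{\alpha_K}_{a_K}$.
\item[(c)] The commutant of the $\fa$ currents is the irreducible vacuum representation of the loop group of $SO(K)$, $U(K)$ or $Sp(K)$. For the first two this is the current algebra extended by the baryons, in which $N$ fermions are contracted with the $\varepsilon$ tensor of $\fa$.
\end{itemize}

Let $\lambda$ be a line of $L_K$, and let $\mu$ be a line of the $R$ theory. We count lines modulo the transparent fermion. Denote by $M(\lambda,\mu)$ the multiplicity space of the corresponding pair of loop group representations in the Fock space. If $\mu$ has holonomy in the second component of $O(K)$, the Fock space is twisted by that holonomy. Then
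\begin{equation}\label{noend}
\dim M(\lambda,1)=\delta_{\lambda,1}~,\qquad \dim M(1,\mu)=\delta_{\mu,1}~.
\end{equation}

For the first equation, $M(\lambda,1)$ counts the copies of $\lambda$ in the $R$-invariant part of the commutant in (b). The extra orthogonal module transforms by the determinant of $O(K)$, so it is absent. For untwisted $\mu$, the second equation is (c). For twisted $\mu$, exactly one vector of $\so(N)$ has Ramond boundary conditions. All states are then spinors of $Spin(N)$, and the vacuum module cannot occur.

\section{Level-Rank Duality}\label{LR}

In this section we derive the duality. Let $Z_{G,S}[X,q]$ be the path integral over the $G$ connections that induce a given $Q$ connection $q$. The precise form of \eqref{main} is
\begin{equation}\label{precise}
Z_{G,S}[X,q]=Z_{G^\vee,S^\vee}[X,q]
\end{equation}
for every closed spin three-manifold $X$ and every $q$, flat or not. The equality is implemented by an invertible topological interface, which also maps the lines and Hilbert spaces. We may multiply \eqref{precise} by any functional of $q$ and integrate over any part of $q$. In particular it gives the duality of the fully dynamical theories.

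We will establish a finer identity, with the 't~Hooft flux held fixed as well. Let $Z_L[\hat q]$ be the integral of $e^{iS}$ over the twisted $L$ gauge fields above $\hat q$. Let $Z_R[\hat q]$ be the integral of $e^{iT}$ over the twisted $R$ gauge fields above $\hat q$. We claim that
\begin{equation}\label{finer}
Z_L[\hat q]=Z_R[\hat q]~.
\end{equation}
Summing the left side over the 't~Hooft flux gives $Z_{G,S}$. Summing the right side gives the $\cG\dq L$ gauge theory, which is $Z_{G^\vee,S^\vee}$ by section \ref{dualgroup}. So \eqref{finer} implies \eqref{precise}.

\subsection{The Duality Interface}

Fix $\hat q$ on $X$, and let a closed surface $\Sigma$ divide $X$ into $X_L$ and $X_R$. We integrate over a twisted $L$ gauge field on $X_L$ and a twisted $R$ gauge field on $X_R$. Both fields, and their gauge transformations, are unrestricted at $\Sigma$.

To define the integrand, extend the $L$ field over $X_R$ in any way. This gives a $G$ connection on $X$ and a $\cG$ connection on $X_R$. We assign the weight
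\begin{equation}\label{weight}
e^{iS[X]}\;\big|{\rm Pf}\,D_\Sigma(E)\big|\;e^{-i\xi(E;X_R)}~.
\end{equation}
Here $D_\Sigma$ is the chiral Dirac operator, and $\xi$ is computed with APS boundary conditions. By \cite{WY}, the last two factors are the partition function of a heavy Majorana fermion on $X_R$, with a local boundary condition that leaves chiral fermions $\zeta$ on $\Sigma$.\footnote{This fermion path integral also defines the weight when $D_\Sigma$ has zero modes. The fermions in $E_+$ and $E_-$ have opposite chirality.} They are therefore local and free of perturbative and global anomalies.

The weight does not depend on the extension. By the lifting property, two extensions differ only in the $\fa$ component of the connection inside $X_R$, and the resulting variations of $S$ and $\xi(E)$ cancel. When $X_R$ is empty the path integral is $Z_L[\hat q]$. When $X_L$ is empty it is $Z_R[\hat q]$.

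Now look at this system inside a ball. There we can trivialize the bundle underlying $\hat q$, so that only its $\mathfrak q$-valued connection remains. That connection does not couple to $E$ and has no mixed term with $\fa$. It contributes an overall phase, independent of the other fields and of $\Sigma$. What is left is a product, over the summands of $\fa$, of the systems
\begin{equation}\label{local}
L_K\ \big|\ \zeta\ \big|\ R_{-N}
\end{equation}
or their parity images. The action on the right is $-\xi(E)$, evaluated with trivial $L$ field. We call this product the \emph{local model}. It does not depend on $\hat q$, on the global form of $G$, or on the discrete terms in $S$.

In the local model the Gauss law gauges both current algebras on $\Sigma$. The remaining stress tensor is that of the fermions minus the two Sugawara tensors, and it vanishes by (a). The same fact gives $c_\fa+c_\fr=\frac12\dim E$, so the gravitational term in $\xi(E)$ makes the framing anomalies of the two sides equal. Hence the interface is topological. By canonical quantization, the space of junctions between lines $\lambda$ and $\mu$ on its two sides is $M(\lambda,\mu)$.

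Any isotopy of $\Sigma$ is a composition of isotopies supported in balls. So the interface is topological on all of $X$, for every $\hat q$.

\subsection{Moving the Interface Across Spacetime}

Choose a Morse function on $X$ with distinct critical values, and let $X_R$ be the region where it is less than $t$. As $t$ increases, the path integral goes from $Z_L[\hat q]$ to $Z_R[\hat q]$. It can change only at a critical point.

At a critical point of index $i$, an $i$-handle is attached to $X_R$ inside a small ball. The path integrals over the ball before and after the attachment are two vectors in a Hilbert space $\mathcal H_i$ of the local model on $S^2$.

For $i=0$ and $i=3$ the sphere lies on one side of the interface, so $\mathcal H_i$ is one-dimensional. For $i=1$ the sphere consists of two caps of the $R$ theory and a band of the $L$ theory. For $i=2$ the roles are reversed. Cutting the band along its core, which has the bounding spin structure, gives
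\begin{equation}
\mathcal H_1=\bigoplus_\lambda M(\lambda,1)\otimes M(\lambda,1)^*~,\qquad \mathcal H_2=\bigoplus_\mu M(1,\mu)\otimes M(1,\mu)^*~.
\end{equation}
By \eqref{noend}, these are also one-dimensional. So, provided the initial vector is nonzero, attaching an $i$-handle multiplies the path integral by a constant $\kappa_i$. This constant depends only on the local model.

We can compute the $\kappa_i$ on $S^3$. Let $z_L$ be the partition function of the $L$ theory, and let $z_I$ be the partition function with one ball of the $R$ theory inserted. Each is the squared norm of the state created by an identity operator, in the bulk or on the interface. Both are therefore nonzero, and $\kappa_0=z_I/z_L\neq0$.

Suppose that $\kappa_i$ is defined and nonzero, with $i\leq2$. Start from the configuration that computes $z_I$ and attach a trivial $i$-handle. The amplitude becomes $\kappa_iz_I\neq0$. Next attach the $(i+1)$-handle that cancels it. The initial vector for this move is nonzero because the amplitude is, so $\kappa_{i+1}$ is defined. The two moves together are an isotopy, and hence
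\begin{equation}
\kappa_i\,\kappa_{i+1}=1~.
\end{equation}

By induction $\kappa_i=\kappa_0^{(-1)^i}$. If the Morse function has $n_i$ critical points of index $i$, then
\begin{equation}
Z_R[\hat q]=\kappa_0^{\,n_0-n_1+n_2-n_3}\,Z_L[\hat q]=\kappa_0^{\,\chi(X)}\,Z_L[\hat q]~.
\end{equation}
The Euler characteristic of a closed three-manifold vanishes. This establishes \eqref{finer}, and with it the duality \eqref{main}.

\subsection{Non-Spin Dualities}

Suppose that $S$ needs no spin structure. We can then identify $(-1)^F$ with the central element $(1,-1)\in\cG$, and use bundles for $(Spin(3)\times\cG)/\Z_2$ on $X_R$. The spin structure entered \eqref{weight} only through spinors with values in $E$, and these remain globally defined. In a ball the twist can be undone, so the local model is unchanged. Therefore \eqref{finer} also holds between non-spin theories, with the $R$ gauge field twisted by $w_2(TX)$. This extends the ${\rm spin}^c$ and non-spin dualities of \cite{HS,HsinShao} to general $G$.

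\subsection{Special Cases}

\subsubsection{$SO(N)_K$ with 't~Hooft Flux}

Let $(V_0,W_0)$ be a background for $Q=(O(N)\times O(K))/\Z_2$. Thus $V_0$ and $W_0$ are twisted bundles with a common 't~Hooft flux. For even $N$ and $K$, this flux is the background for the one-form symmetry of $SO(N)_K$. Take
\begin{equation}
G=\big\{(h,h_0,r_0)\in O(N)\times O(N)\times O(K)\ \big|\ \det h=\det h_0\big\}/\Z_2~,\qquad S=\xi(V\otimes W_0)~,
\end{equation}
where the dynamical bundle $V$ is associated with $h$.

The group $\cG$ has one more entry $r\in O(K)$, with associated bundle $W$, and $T=\xi(V\otimes W_0)-\xi(V\otimes W)$. By \eqref{tensor} the monopole transforms by $\det r_0\det r$, so $\cG_p$ is defined by $\det r=\det r_0$. The map $\cG_p\to G^\vee$ forgets $h$, and it has the section $h=h_0$. We may therefore evaluate \eqref{Svee} at $V=V_0$. This gives
\begin{equation}\label{twoform}
\int DV\,e^{i\xi(V\otimes W_0)}=e^{i\xi(V_0\otimes W_0)}\int DW\,e^{-i\xi(V_0\otimes W)}~,
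\end{equation}
where $V$ has the determinant and flux of $V_0$, and $W$ has those of $W_0$.

\subsubsection{Semispin Groups}

Let $G=Ss(4n)$ at level $K$, with $nK$ even. Then $A$ is trivial and $G^\vee=O(K)/\Z_2$. Given a $G^\vee$ bundle $W$, let $U$ be the twisted $SU(2)$ doublet with the same flux, viewed as a real bundle of rank four. We may evaluate \eqref{Svee} on the bundle obtained from the diagonal embedding $SU(2)\subset Spin(4)^n$, whose vector representation is $U^{\oplus n}$. The result is
\begin{equation}
Ss(4n)_K\dual O(K)/\Z_2\quad\text{with}\quad S^\vee=\frac{nK}{2}\,CS({\rm ad}\,U)-n\,\xi(U\otimes W)~.
\end{equation}
Without flux, this is the action of $O(K)^0_{-4n,-4n}$, the dual of $Spin(4n)_K$ found in \cite{CHS}. The formula gives the weights of the remaining bundles.

\subsubsection{Charge Conjugation and Permutations}

Let $G=L\rtimes\Gamma$, where $\Gamma$ is finite and lifts to a subgroup of $\cG$. Normalize $S$ to vanish on bundles induced from a $\Gamma$ gauge field $B$. Then $G^\vee=R\rtimes\Gamma$, and $S^\vee$ is $-\xi(E)$ evaluated with the $L$ field turned off. Let $E_B$ be the flat bundle associated with $B$. If we normalize the dual action to vanish on induced bundles too, we obtain
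\begin{equation}\label{split}
L_K[B]+\xi(E_B)\dual R_{-N}[B]~.
\end{equation}

Complex conjugation on $\mathbb C^N\otimes\mathbb C^K$ has $NK$ negative eigenvalues, so \eqref{conv} turns \eqref{split} into \eqref{unitary}. If instead $\Gamma$ permutes identical factors, the counterterm is $d\,\xi(\Pi_B)$. Here $\Pi$ is the permutation representation and $d$ is the dimension in table \ref{tabpairs}.

\subsection{Consistency Checks}

\subsubsection{Known Dualities}

In \eqref{twoform} take $V_0=\ell_{B^{\mathcal C}}\oplus\mathbb R^{N-1}$ and $W_0=\ell_{B^{\mathcal M}}\oplus\mathbb R^{K-1}$. Dropping gravitational terms, \eqref{tensor} gives
\begin{equation}
\xi(V\otimes W_0)=SO(N)_K[B^{\mathcal C},B^{\mathcal M}]+F~,\qquad \xi(V_0\otimes W)=SO(K)_N[B^{\mathcal M},B^{\mathcal C}]+F~,
\end{equation}
and $\xi(V_0\otimes W_0)=F$, with $F=F[B^{\mathcal C},B^{\mathcal M}]$. Thus \eqref{twoform} reduces to \eqref{CHSdual} for both parities of $N$ and $K$. That result was not used in the derivation.

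For $G=U(N)$ and $\fa=\su(N)$ we find $G^\vee=U(1)\times U(K)$, with a mixed Chern-Simons term of level $-1$ between $U(1)$ and the trace of the $U(K)$ field. This is the known dual of $U(N)_{K,K+nN}$ \cite{HS,RTT}.

\subsubsection{Spins of Twisted Lines}

Set $K=1$ in \eqref{unitary} and gauge $B$. The right side, with the counterterm moved over, is $O(2)_{-N,-N}$. The twist fields of $O(2)_{N,0}$ have spin $\frac1{16}$ modulo $\frac12$, so the twisted lines have spin $-\frac1{16}+\frac N{16}$. The left side is the charge conjugation orbifold of $SU(N)_1$, which is $Spin(N)_2$. Its spinor has dimension $\frac{N-1}{16}$. The agreement fixes the coefficient of $f$ modulo $8$.

Next take $G=(SU(2)\times SU(2))\rtimes\Z_2$ at level one, with $\Z_2$ exchanging the factors. The twisted lines of a permutation orbifold have spins $\frac{c}{16}+\frac h2$ modulo $\frac12$ \cite{BHSch}. Here they are $\frac1{16}$ and $\frac3{16}$. By \eqref{split} the dual has the same group, level $-1$, and the term $-4f$. Its twisted spins are $\frac{4-1}{16}$ and $\frac{4-3}{16}$, as required. No other coefficient modulo $8$ would work.

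\subsubsection{A Vanishing Partition Function}

A split extension can be dual to a non-split one. Let $N$ be even and let $J$ be the block-diagonal symplectic form. Take $G=SU(N)\rtimes\Z_2$, with the generator $\sigma$ acting by $g\mapsto J\bar gJ^{-1}$. On $E$ we can represent $\sigma$ by $J\otimes1$ composed with complex conjugation, which squares to $-1$. So $G^\vee$ extends $U(K)$ by a complex conjugation that squares to $-1$.

For odd $K$, the determinant maps $G^\vee$ to $Pin^-(2)$. A $Pin^-(2)$ bundle has $w_2=w_1^2$, and hence $w_1^3=w_1w_2=Sq^1w_2=0$. It follows that no $G^\vee$ bundle lies above the nontrivial $\Z_2$ gauge field $B$ on $\mathbb{RP}^3$. The duality predicts
\begin{equation}
Z_{G,S}[\mathbb{RP}^3,B]=0\qquad\text{for odd }K~.
\end{equation}

We can verify this directly, even though $G$ bundles do exist. Shift the gauge field by the flat central connection, twisted by $B$, whose holonomy is $e^{2\pi i/N}$. This preserves the measure and the curvature, so it changes the action by a constant.

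To find the constant, consider flat connections. They are given by involutions $g\sigma$, or equivalently by antisymmetric matrices $gJ\in SU(N)$. They form two gauge orbits, distinguished by the sign of the Pfaffian, and the shift exchanges the orbits. Representatives are $\sigma$ and ${\rm diag}(-1,-1,1,\ldots,1)\,\sigma$. These differ by the flat $SU(2)$ connection with holonomy $-1$, whose Chern-Simons invariant on $\mathbb{RP}^3$ is $\pi$. The constant is therefore $\pi K$, and the integral vanishes for odd $K$.

\section{Chern-Simons Matter Duality}\label{matter}

In this section we apply \eqref{main} to the boson-fermion dualities of \cite{Aharony,HS,MVX,ABHS,CHS}. Let $\fa$ be a single summand with positive level. Let $\Phi$ be a real representation of $G$ whose restriction to $L$ is $N_f$ copies of the defining representation. The group $G$ may include flavor symmetries, with any quotient, as dynamical or background fields. We assume that $N-N_f$ is still in the range of table \ref{tabpairs}. Define
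\begin{equation}
\Psi={\rm Hom}_L(\Phi,E)~.
\end{equation}
The group $\cG$ acts on $\Psi$ and $\bar L$ acts trivially, so $\Psi$ is a representation of $G^\vee$. The general form of the boson-fermion duality is then
\begin{equation}\label{bos}
(G,S)\ \text{with scalars in }\Phi\dual (G^\vee,S^\vee)\ \text{with Majorana fermions in }\Psi~,
\end{equation}
where $S^\vee$ is the bare action. At the massless point \eqref{bos} is a conjecture, as are its known special cases. We will show that both massive phases agree exactly, with all backgrounds.

For positive scalar mass squared and negative fermion mass, the matter fields induce no action. The two sides are $(G,S)$ and $(G^\vee,S^\vee)$, which agree by \eqref{main}.

For positive fermion mass, the right side becomes $(G^\vee,S^\vee+\xi(\Psi))$. On the left, the usual quartic potential gives an expectation value $\phi$ proportional to an isometric embedding of flavor space into color space. These embeddings form a single $L$-orbit, which $G$ preserves. Denote the stabilizers of $\phi$ in $L$, $G$ and $\cG$ by $L_1$, $G_1$ and $\cG_1$. The Higgs phase is the theory $(G_1,S)$, and $L_1$ is the group in table \ref{tabpairs} with $N$ replaced by $N-N_f$.

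Since $L$ is transitive on the orbit, $\cG_1/\bar L_1=\cG/\bar L$. The group $A$ acts trivially on $\Phi$, so it lies in $L_1$. Hence $\cG_1\dq L_1=\cG\dq L$. Evaluation at $\phi$ is a $\cG_1$-equivariant map from $\Psi$ to the $L_1$-invariant part of $E$. It is injective because the orbit spans $\Phi$, and the two spaces have the same dimension. Therefore
\begin{equation}
E=E_1\oplus\Psi
\end{equation}
as representations of $\cG_1$, where $E_1$ is the bifundamental for $L_1$. Restriction to $E_1$ identifies $\cG_1$ with the group \eqref{cGdef} built from $G_1$, since both are extensions of $G_1$ by $R$.

The dual action for the Higgs phase is thus $S-\xi(E_1)=T+\xi(\Psi)$. The last term does not involve the two-form field, so it does not change the charges of the monopoles. Applying \eqref{main} to $G_1$ gives
\begin{equation}
(G_1,S)\dual\big(G^\vee,\ S^\vee+\xi(\Psi)\big)~,
\end{equation}
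which is the required match.

\appendix

\section{The $\eta$-Invariant of a Tensor Product}\label{apptensor}

In this appendix we derive \eqref{tensor}. Write $V=V'+V_0$ and $W=W'+W_0$, with $V_0=\ell_v\oplus\mathbb R^{N-1}$ and $W_0=\ell_w\oplus\mathbb R^{K-1}$. The virtual bundle $V'$ is oriented and has rank zero. It satisfies $w_2(V')=w_2(V)$, and $\xi(V')=CS(V)$ by \eqref{conv}. The same holds for $W'$. We evaluate the four terms of the product.

First, $V_0\otimes W_0$ is a sum of line bundles, and \eqref{conv} gives
\begin{equation}
\xi(V_0\otimes W_0)=F[v,w]+NK\,\CSg~.
\end{equation}

Tensoring with $\ell_w$ shifts the spin structure by $w$. For an oriented bundle, this changes the Chern-Simons term of level one by $\pi\int_Xw_2\cup w$ \cite{Jenquin}. Hence
\begin{equation}
\xi(V'\otimes W_0)=K\,CS(V)+\pi\int_Xw_2(V)\cup w~,
\end{equation}
and similarly for $V_0\otimes W'$.

Finally, the four-dimensional index density of $V'\otimes W'$ vanishes, because both factors are real and have rank zero. So $\xi(V'\otimes W')$ is a spin bordism invariant of the pair of oriented bundles. It is trivial, since $\Omega_3^{Spin}(BSO\times BSO)=0$. Adding the four terms gives \eqref{tensor}.

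\section{The Obstruction from Triality}\label{apptriality}

Let $G=Spin(8)\rtimes\Z_3$, with $\Z_3$ acting by triality. Take any action of level $K\geq3$, with $K\neq8$. One such action is obtained by restriction from $F_4$. We show that this theory is not dual to any theory whose group $G'$ has Lie algebra $\so(K)$ at level $-8$. Lines are again counted modulo the transparent fermion.

The Abelian lines of $Spin(8)_K$ are its four simple currents \cite{Fuchs}, and triality fixes only the identity among them. A line with $\Z_3$ flux cannot be Abelian, because triality permutes the anyons nontrivially. So the Abelian lines of the $G$ theory are exactly the three $\Z_3$ Wilson lines. It follows that $\pi_0(G')$ has no subgroup of index two, since such a subgroup would give an Abelian Wilson line of order two.

For a group with semisimple Lie algebra, the partition function on $S^3$ is that of the connected, simply connected group times $|\pi_1|/|\pi_0|$. The duality between $Spin(8)$ and $O(K)$ shows that $Spin(8)_K$ and $Spin(K)_{-8}$ have the same $|Z(S^3)|$. Matching $G$ with $G'$ therefore requires
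\begin{equation}
|\pi_0(G')|=3\,|\pi_1(G')|\in\{3,6,12\}~.
\end{equation}

The only groups of these orders with no subgroup of index two are $\Z_3$ and the alternating group $A_4$. For $K\neq8$, neither can act on $\so(K)$ by outer automorphisms. The extension is then trivial, and $G'$ is $Spin(K)\times\Z_3$ or $(SO(K)/\Z_2)\times A_4$. The action has no mixed term, because $\pi_1(G')$ is a 2-group and the abelianization of $\pi_0(G')$ is $\Z_3$.

The first possibility has a simple current of order two and is excluded. In the second, gauge the $\Z_3$ one-form symmetry on both sides. Then $Spin(8)_K$ would be the product of $SO(K)_{-8}/\Z_2$ and a $\Z_2\times\Z_2$ gauge theory. The four Wilson lines of the latter would be all of the Abelian lines. The vector line of $Spin(8)_K$ braids nontrivially with them, so its factor $y$ in the finite gauge theory carries flux and is non-Abelian. The fusion $y\times\bar y$ then contains a nontrivial Wilson line, and so does the square of the vector line. But $\mathbf 8\times\mathbf 8=\mathbf 1+\mathbf{28}+\mathbf{35}$ contains no nontrivial simple current for $K>2$. This excludes the second possibility.

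\end{document}
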